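\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{tikz-cd}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\title{An explicit zigzag for formality under domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Milivojevi\'c, Stelzig and Zoller that a manifold or rational Poincar\'e duality space dominated by a formal one is formal. The zigzag to cohomology is written down in one step, as a sum of truncated mapping cones, without $A_\infty$-algebras or obstruction theory. Separately, we give a short proof of their theorem on bimodule retracts of $A_\infty$-algebras.
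\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A closed orientable manifold $Y$ \emph{dominates} another such manifold $X$ of the same dimension if some map $Y\to X$ has non-zero degree. A space is \emph{formal} if a zigzag of quasi-isomorphisms of commutative differential graded algebras (cdga's) joins its algebra of forms to its cohomology. Milivojevi\'c, Stelzig and Zoller discovered that formality passes from $Y$ to $X$. The purpose of this note is to prove their theorem by a direct construction.

\begin{thmintro}[{\cite[Theorem A]{MSZ23}}]\label{thmA}
The target of a dominant map $f\colon Y\to X$ with formal source is formal.
\end{thmintro}

As in \cite{MSZ23}, the dimensions may differ, and \emph{dominant} can have either of two meanings.
\begin{enumerate}
\item\label{sit:PD} $X$ is a rational Poincar\'e duality space of dimension $n$ (in particular, path-connected), $Y$ is any space, and $f_*\colon H_n(Y;\mathbb Q)\to H_n(X;\mathbb Q)$ is onto. Here forms are Sullivan's rational polynomial forms \cite{S77}.
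\item\label{sit:mfds} $X$ and $Y$ are smooth orientable manifolds, $f$ is smooth and proper, and the image of $f_*$ in Borel--Moore homology contains a fundamental class of $X$. Here forms are de Rham forms.
\end{enumerate}

The original proof turns Poincar\'e duality into a retraction of $A_\infty$-bimodules and removes the higher products of a minimal model one arity at a time. It then returns to cdga's through the theorem that associative formality implies commutative formality \cite{Sa17,CPRW24}. Emprin \cite[Theorem 3.4]{Em26} has since obtained a version for algebras over operads and for more general coefficient rings, from a transmission theorem for Kaledin classes and the spectral sequence of the deformation complex. Manetti and Rossetti \cite{MR26} prove an analogue for dg Lie algebras with a strict module retraction, using Manetti's spectral sequence criterion for formality \cite{Ma15}. Each of these arguments rests on an obstruction theory for formality. We replace it by the following statement, whose proof is one formula and one long exact sequence.

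\begin{thmintro}\label{thmB}
Let $A$ be a cdga in characteristic $0$. If some quasi-isomorphism of dg $A$-modules $\iota\colon A\to D$ vanishes on all exact elements, then $A$ is formal.
\end{thmintro}

Here is how this settles the case of closed connected manifolds of the same dimension $n$. Let $A$ be a Sullivan model of $X$. As $Y$ is formal, $f^*$ is induced by a cdga map $g\colon A\to H(Y)$. Consider the maps of dg $A$-modules
\[
\begin{tikzcd}
A\ar[r,"g"]\ar[rr,bend right=25,"\iota"'] & H(Y)\ar[r,"\rho"] & A^\vee[-n],
\end{tikzcd}
\qquad \rho(y)(a)=\langle y\cdot g(a),[Y]\rangle .
\]
Their composite $\iota$ is a quasi-isomorphism by Poincar\'e duality on $X$, because $\deg f\neq0$. It kills exact elements because $g$ does. So Theorem \ref{thmB} applies.

The idea behind Theorem \ref{thmB} is that its hypothesis makes $a\mapsto |a|\,\iota(a)$ a chain map, and this map is also a derivation. The shifted cone of $a\mapsto(|a|-w)\,\iota(a)$ serves as a $w$-eigenspace for the degree operator. The sum of these cones over $w\in\mathbb Z$ is a cdga, and truncating the $w$-th one in degree $w$ gives a cdga that maps quasi-isomorphically to both $A$ and $H(A)$.

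That a chain-level lift of the grading forces formality is a principle going back to Sullivan \cite[\S12]{S77}. Its version for derivations is due to Seidel \cite[\S2.1]{AS16}; see also \cite{Ka07,Ma15}. Truncation by weight is the usual way to deduce formality from purity \cite[\S5.3]{De80}, \cite{CH20}, and the use of the dual module comes from \cite{MSZ23}. What appears to be new is Theorem \ref{thmB} and the use of cones in place of eigenspaces. Because of this, nothing has to be lifted to $A$ or diagonalized, and no finiteness assumption is needed.

Theorem \ref{thmA} is derived in \cite{MSZ23} from the result below. We do not need it for that purpose, but we give a short proof of it as well, including the case of finite $k$.

\begin{thmintro}[{\cite[Theorem B]{MSZ23}}]\label{thmC}
In characteristic $0$, let $f\colon A\to B$ be a morphism of $A_\infty$-algebras and $r\colon B\to A$ a morphism of $A_\infty$-$A$-bimodules such that $r_{0,0}f_1$ induces the identity in cohomology. Let $k\in\mathbb N\cup\{\infty\}$. If $B$ has a minimal model with $m_i=0$ for $3\le i\le k$, then so does $A$. In particular, $A$ is formal whenever $B$ is.
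\end{thmintro}

Section \ref{sec:gen} fixes conventions. Theorem \ref{thmB} is proved in Section \ref{sec:B}, and Theorem \ref{thmA} is deduced from it in Section \ref{sec:A}. Section \ref{sec:C}, on Theorem \ref{thmC}, is independent of the others.

\section{Generalities on algebras and modules}\label{sec:gen}

The ground field $K$ has characteristic zero. Gradings are by $\mathbb Z$, differentials have degree $1$, and cdga's are unital. We explain in \S\ref{sec:gradings} why negative degrees can be avoided in Theorem \ref{thmA}.

\subsection{Modules}\label{sec:modules}
Modules over a cdga $A$ are right dg modules. Every module embeds in an acyclic one, namely the cone of its identity map.

For a dg ideal $M\subseteq A$, the module $M^\vee[-n]$ has $(M^{n-l})^\vee$ in degree $l$, with
\[
(d\lambda)(m)=-(-1)^{|\lambda|}\lambda(dm),\qquad (\lambda a)(m)=\lambda(am).
\]
Its cohomology in degree $l$ is $H^{n-l}(M)^\vee$.

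For a module $D$ and a symbol $\epsilon$ of degree $1$, the \emph{square-zero extension} $A\oplus\epsilon D$ is the cdga that contains $A$ as a sub-cdga and satisfies
\[
(\epsilon x)a=\epsilon(xa),\qquad (\epsilon x)(\epsilon y)=0,\qquad d(\epsilon x)=-\epsilon\,dx .
\]

\subsection{Formality}\label{sec:span}
If $B$ is a formal cdga, there are quasi-isomorphisms of cdga's
\[
B\overset{p}{\longleftarrow}B'\overset{q}{\longrightarrow}H(B)
\]
with $p$ surjective. This is standard: cdga's form a model category in which the weak equivalences are the quasi-isomorphisms and the fibrations are the surjections, and one takes for $p$ a cofibrant replacement. See \cite[\S4]{BG76} for non-negatively graded cdga's and \cite{Hi97} for $\mathbb Z$-graded ones.

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

\subsection{The cones}
Let $S=A\oplus\epsilon D$ and $e=\epsilon\,\iota(1)\in S^1$, so that $ea=\epsilon\,\iota(a)$ for $a\in A$. The element $e$ is closed and annihilates $\epsilon D$. By hypothesis it also annihilates $dA$, and hence all of $dS$.

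Let $P=S[t,t^{-1}]$, with $|t|=0$ and $dt=0$. Multiplication by $n-w$ on $S^nt^w$ defines a degree $0$ derivation $\Theta$ of $P$. Thus $\partial:=d+e\Theta$ is a derivation of degree $1$. Explicitly,
\begin{equation}\label{eqn:cone}
\partial\big((a+\epsilon x)t^w\big)=\Big(da+\epsilon\big((|a|-w)\,\iota(a)-dx\big)\Big)t^w .
\end{equation}
Since $d\iota=\iota d=0$, we have $\partial^2=0$. So $(P,\partial)$ is a cdga. It is the direct sum of the subcomplexes $P_w=St^w$, and
\[
\pi\colon P\to A,\qquad (a+\epsilon x)t^w\mapsto a,
\]
is a map of cdga's.

\begin{lem}[Cohomology of the cones]\label{lem:cones}
We have $H^n(P_w)=0$ for $n<w$, and $\pi$ induces an isomorphism $H^w(P_w)\cong H^w(A)$.
\end{lem}

\begin{proof}
By \eqref{eqn:cone}, the short exact sequence $0\to\epsilon Dt^w\to P_w\to A\to0$ gives the exact sequence
\[
H^{n-1}(A)\xrightarrow{(n-1-w)\iota}H^{n-1}(D)\longrightarrow H^n(P_w)\overset{\pi}{\longrightarrow}H^n(A)\xrightarrow{(n-w)\iota}H^n(D).
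\]
For $n\le w$ the first arrow is bijective, as the characteristic is zero. The last arrow is bijective for $n<w$ and zero for $n=w$.
\end{proof}

\subsection{The zigzag}
Let $C_w\subseteq P_w$ be the subcomplex spanned by the elements of degree $<w$ and the cocycles of degree $w$, and put $C=\bigoplus_wC_w$. A product of homogeneous elements of $C_v$ and $C_w$ has degree at most $v+w$, with equality only if the factors have degrees $v$ and $w$, in which case both are cocycles. Hence $C$ is a sub-cdga of $P$. For the same reason, the map
\[
\chi\colon C\to H(A),\qquad
\chi(c)=\begin{cases}[\pi(c)]&\text{if }c\in C_w^w,\\ 0&\text{if }c\in C_w^n\text{ with }n<w,\end{cases}
\]
is multiplicative. It is unital and kills exact elements, so it is a map of cdga's.

By Lemma \ref{lem:cones}, $H^n(C)=H^n(C_n)=H^n(P_n)$, and both $\pi$ and $\chi$ induce the isomorphism from this space to $H^n(A)$. Therefore
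\[
A\overset{\pi}{\longleftarrow}C\overset{\chi}{\longrightarrow}H(A)
\]
is a zigzag of quasi-isomorphisms. \qed

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

\subsection{Algebraic preliminaries}
The following consequence of Theorem \ref{thmB} covers both kinds of dominant maps.

\begin{prop}\label{prop:split}
Let $g\colon A\to B$ be a map of cdga's and $\rho\colon B\to D$ a map of $A$-modules such that $\rho g$ is a quasi-isomorphism. Then formality of $B$ implies formality of $A$.
\end{prop}

\begin{proof}
Choose $p$ and $q$ as in \S\ref{sec:span}. The projection $A\times_BB'\to A$ is onto with acyclic kernel $\ker p$, so it is a quasi-isomorphism. We may therefore replace $g$ by $A\times_BB'\to B'$ and $\rho$ by $\rho p$, and assume that $q$ is defined on $B$. By adding the cone of $\mathrm{id}_B$ to $D$ as a direct summand, we may also assume that $\rho$ is injective.

As $H(B)$ has zero differential, $q$ is onto, and $J=\ker q$ is an acyclic ideal containing $dB$. Thus $\rho(J)\cong J$ is an acyclic submodule of $D$, and
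\[
\iota\colon A\overset{\rho g}{\longrightarrow}D\longrightarrow D/\rho(J)
\]
is a quasi-isomorphism of $A$-modules. It kills $dA$, since $g(dA)\subseteq J$. Now apply Theorem \ref{thmB}.
\end{proof}

\subsection{Finishing the proof}
Let $A$ and $B$ be the cdga's of forms on $X$ and $Y$, let $g=f^*$, and let $n=\dim X$. In Situation \ref{sit:PD} put $M=A$ and $N=B$. In Situation \ref{sit:mfds} let $M\subseteq A$ and $N\subseteq B$ be the ideals of compactly supported forms. Then $g(M)\subseteq N$ because $f$ is proper, and Borel--Moore homology is the dual of compactly supported cohomology.

In both cases, dominance provides a functional on $H^n(N)$ whose composite with $H(g)$ is the fundamental class $[X]\in H^n(M)^\vee$. Represent it by a linear map $\psi\colon N^n\to K$ vanishing on exact forms, and define
\[
\rho\colon B\to M^\vee[-n],\qquad \rho(b)(m)=\psi\big(b\,g(m)\big).
\]
This map is $A$-linear, and it is a chain map because $\psi\big(d(b\,g(m))\big)=0$. In cohomology, $\rho g$ sends $[a]$ to the functional $[m]\mapsto\langle[am],[X]\rangle$. This is an isomorphism $H^l(A)\to H^{n-l}(M)^\vee$ by Poincar\'e duality, which is a hypothesis in Situation \ref{sit:PD} and is \cite[5.12]{GHV72} in Situation \ref{sit:mfds}. By Proposition \ref{prop:split}, $X$ is formal. \qed

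\subsection{Negative degrees}\label{sec:gradings}
Formality of spaces is usually defined with non-negatively graded cdga's. Our proof gives this version too. The algebra $B'$, and with it $A'=A\times_BB'$, can then be taken non-negatively graded, so only the middle term of $A'\leftarrow C\to H(A')$ needs attention.

In Situation \ref{sit:mfds}, the module $M^\vee[-n]$ lies in degrees $\ge0$ and the cone of $\mathrm{id}_{B'}$ in degrees $\ge-1$. So $C$ is already non-negatively graded.

In Situation \ref{sit:PD}, we have $H^0(A')=\mathbb Q$, so there is a Sullivan model $\Lambda V\to A'$ \cite[Proposition 12.1]{FHT01}. The quasi-isomorphism $\pi\colon C\to A'$ is onto, since $a=\pi(at^{|a|+1})$. As its kernel is acyclic, the model lifts to $C$ one generator at a time, as in \cite[Lemma 12.4]{FHT01}. Composing the lift with $\chi$ gives quasi-isomorphisms $A'\leftarrow\Lambda V\to H(A')$.

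\section{Proof of Theorem \ref{thmC}}\label{sec:C}

Here the bar construction allows us to use actual eigenspaces. We carry the degree operator from $B$ to $A$ by inserting it into the module input of $r$; such insertions also appear in \cite{MSZ23,Em26}. We then diagonalize the result. This second step is Seidel's criterion \cite[\S2.1]{AS16}, in a truncated form and proved with a single change of coordinates.

\subsection{Setup}
Write $TA=\bigoplus_{n\ge0}(sA)^{\otimes n}$ for the tensor coalgebra on the suspension of $A$, and $\Delta_3\colon TA\to(TA)^{\otimes3}$ for its iterated coproduct. Let $F_k\subseteq TA$ be spanned by the words of length $\le k$. For a map $h$ between tensor coalgebras, let $\bar h$ be its projection to words of length one and $h_n$ the restriction of $\bar h$ to words of length $n$. All coderivations and morphisms below have $h_0=0$, so they do not increase length. An $A_\infty$-structure is a square-zero coderivation $Q_A$ of degree $1$, whose components $(Q_A)_n$ are the suspended $m_n$. An $A_\infty$-morphism is a map of dg coalgebras.

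An $A_\infty$-bimodule $M$ is given by a differential on the cofree bicomodule $\mathcal T(M)=TA\otimes sM\otimes TA$ that is compatible with $Q_A$. Morphisms are maps of dg bicomodules. For maps to $\mathcal T(M)$, a bar denotes projection to $sM$. The bicomodule maps $TA\to\mathcal T(M)$ are exactly the maps
\[
\hat c=(1\otimes c\otimes1)\Delta_3,\qquad c\colon TA\to sM,
\]
and $c$ is the projection of $\hat c$. Let $\mu$ denote concatenation of words. The differential $Q$ that makes $B$ an $A$-bimodule is determined by $\bar Q=\bar Q_B\,\mu\,(f\otimes1\otimes f)$. For the bimodule $A$ itself, $\mu\colon\mathcal T(A)\to TA$ is a chain map, and $\mu\hat c$ is the coderivation with projection $c$.

We use two standard facts \cite{LH03}. Every $A_\infty$-algebra has a minimal model. Every quasi-isomorphism of $A_\infty$-algebras or bimodules has a quasi-inverse, which induces the inverse map in cohomology. Choose quasi-isomorphisms $p\colon A'\to A$ and $q\colon B\to B'$, with $A'$ minimal and $B'$ the model in the hypothesis. Regard $p,q,r$ as maps of $A'$-bimodules and take bimodule quasi-inverses $p',q'$ of $p,q$. As in \cite{MSZ23}, we replace $f$ by $qfp$ and $r$ by $p'rq'$. We may thus assume that
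\[
(Q_A)_1=0,\qquad r_{0,0}f_1=\mathrm{id},\qquad (Q_B)_n=0\ \text{ for }n\le k,\ n\ne2 .
\]

On both $sA$ and $sB$, let $E$ be the operator $sa\mapsto|a|\,sa$. Let $\mathcal E$ be the coderivation whose only non-zero component is $\mathcal E_1=E$. For a map $h$ of degree $j$ from words of length $n$ to words of length one, counting degrees gives
\begin{equation}\label{eqn:count}
h\mathcal E-Eh=(n-1-j)\,h .
\end{equation}

\subsection{Transporting the degree operator}

\begin{lem}\label{lem:theta}
There is a degree $0$ coderivation $\theta$ of $TA$ with $\theta_1=E$ that commutes with $Q_A$ on $F_k$.
\end{lem}

\begin{proof}
Put $c=E\bar f\colon TA\to sB$, and let $\theta$ be the composite
\[
TA\overset{\hat c}{\longrightarrow}\mathcal T(B)\overset{r}{\longrightarrow}\mathcal T(A)\overset{\mu}{\longrightarrow}TA .
\]
As $r\hat c$ is a bicomodule map, $\theta$ is a coderivation, and $\theta_1=r_{0,0}Ef_1=E$. Since $r$ and $\mu$ are chain maps, it suffices to show that the bicomodule map $Q\hat c-\hat c\,Q_A$ vanishes on $F_k$. This can be checked on its projection to $sB$, which is
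\[
\bar Q_B\,\mu\,(f\otimes E\bar f\otimes f)\Delta_3-E\bar fQ_A=(\bar Q_B\mathcal E-E\bar Q_B)f .
\]
By \eqref{eqn:count}, the bracket on the right equals $(n-2)(Q_B)_n$ on words of length $n$. This is zero for $n\le k$.
\end{proof}

\subsection{Diagonalizing}
We construct a coalgebra automorphism $\varphi$ of $TA$ with $\varphi_1=\mathrm{id}$ and $\varphi\theta=\mathcal E\varphi$. Both sides of this equation are coderivations along $\varphi$, so it is enough to solve $\bar\varphi\theta=E\bar\varphi$. By \eqref{eqn:count}, on words of length $n$ this reads
\[
(n-1)\,\varphi_n=-\bar\varphi\,(\theta-\mathcal E).
\]
The operator $\theta-\mathcal E$ strictly lowers length. So the equation is trivial for $n=1$, and for $n\ge2$ it defines $\varphi_n$ in terms of $\varphi_1,\dots,\varphi_{n-1}$.

Now $Q'=\varphi Q_A\varphi^{-1}$ is a minimal $A_\infty$-structure isomorphic to $Q_A$. By Lemma \ref{lem:theta}, it commutes with $\varphi\theta\varphi^{-1}=\mathcal E$ on $F_k$. By \eqref{eqn:count}, this says that $(n-2)Q'_n=0$ for all $n\le k$. Hence $Q'_n=0$ for $3\le n\le k$. \qed

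\end{document}
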